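\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cost}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\hG}{\widehat G}

\begin{document}

\title[The price of greedy splitting]{The price of greedy splitting: sharp thresholds for binary segmentation in high-dimensional regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binary segmentation and its wild variant are the standard fast substitutes for exact change point estimation. We determine when they are consistent. Let $n$ be the sample size, $\Delta$ the minimal spacing and $\kappa$ the minimal jump. Up to a factor $\log n$, the boundary is $\kappa^2\Delta\asymp(n/\Delta)^\alpha$. Here $\alpha=5$ for binary segmentation, $\alpha=9/2$ if a minimal segment length is imposed and chosen optimally, and $\alpha=3$ for wild binary segmentation. For jumps of constant size the critical spacings are $n^{5/6}$, $n^{9/11}$ and $n^{3/4}$. Above the boundary we prove consistency, with localization rates that are sharp up to the same factor. Below it no stopping rule succeeds. The results hold for a univariate mean, and for Lasso-based segmentation of a high-dimensional regression when the sparsity times $\log(np)$ is small compared with the critical value of $n/\Delta$. They show that the guarantees stated for these algorithms by Fryzlewicz (2014) and by Leonardi and B\"uhlmann (2016) do not hold, and they replace them by the correct ones.
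\end{abstract}

\maketitle

\section{Introduction}

Sparse regression is well understood when all observations share one coefficient vector \cite{BvdG}. Long data sets rarely do, and the simplest alternative lets the coefficients jump at unknown positions. Leonardi and B\"uhlmann \cite{LB} estimate these positions by minimizing a penalized sum of squared Lasso residuals over all partitions. Dynamic programming does this with order $n^2$ Lasso fits. They recommend binary segmentation instead, which makes the best single split and then repeats on both pieces, and they state that it has the same guarantees.

The same choice between exact and greedy optimization arises throughout change point analysis. Binary segmentation (BS) and wild binary segmentation (WBS) are among the most used methods of the field. Yet the statistical cost of being greedy has not been identified, even for a univariate mean.

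We identify it. Let $\Delta$ be the minimal spacing, let $\kappa$ be the minimal jump in units of the noise level, and put $R=n/\Delta$. The exact estimator needs $\kappa^2\Delta$ to exceed only the complexity of one fit. We show that BS needs $\kappa^2\Delta$ of order $R^5$, that the variant of \cite{LB} needs $R^{9/2}$ at best, and that WBS needs $R^3$. We also show that these amounts suffice, up to a factor $\log n$.

The exponents have a short explanation. Consider a staircase with levels $a,0,-a$ whose middle step has length $\Delta$. A fit with two pieces has levels near $\pm a$, so an observation on the middle step is equally far from both. As the split moves along this step, its gain performs a random walk with increments of size $a$ and drift of order $a^2/R$. The best split is therefore misplaced by about $R^2/a^2$ observations. Short oscillations of height $\kappa$ at the edges of the step make all jumps large. They do not affect the first split if $a\gg\kappa/R$ for BS, or $a\gg\kappa/\sqrt R$ for WBS. The resulting errors are $R^4/\kappa^2$ and $R^3/\kappa^2$. WBS fails when its error exceeds $\Delta$. BS fails earlier, because the misplaced observations look like a further segment with gain $R^4$, while a true change may have gain only $\kappa^2\Delta/R$. Our upper bound shows that no signal is essentially worse.

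\subsection{Related work and our contribution}

BS goes back to \cite{SK,Vos}. For a fixed number of well separated changes its behaviour is described in \cite{Bai}. For jumps of constant size and $\Delta=n^\theta$, Venkatraman \cite{Ven} proved consistency for $\theta>7/8$, and Cho \cite{Cho} works with $\theta>6/7$ in a panel setting. Fryzlewicz \cite[Theorem 3.1]{Fry} states consistency for $\theta>3/4$. In the other direction, it is classical that BS can miss a short segment inside a long one \cite{Ols,Fry}. That obstruction applies only for $\theta\le1/2$. We show that the critical value is $5/6$.

WBS was introduced in \cite{Fry}, whose Theorem 3.2 states consistency as soon as $\kappa^2\Delta\ge C\log n$. Wang, Yu and Rinaldo \cite{WYR} pointed out gaps in the proof and established near optimality when all search intervals have length $O(\Delta)$. For long search intervals the available proofs lose powers of $n/\Delta$; see also \cite{WS}. Selecting the narrowest significant interval, in place of the largest gain, avoids the loss \cite{BCF,KBLM}. To our knowledge it was not known whether the loss is real. We show that it is, for random and seeded intervals alike, and that the power is exactly three.

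In high-dimensional regression, versions of the exact estimator of \cite{LB} are consistent once $\kappa^2\Delta$ exceeds the sparsity times logarithmic and slowly growing factors \cite{RWWWY,XWZY}. Faster procedures built on other principles are given in \cite{CO,LWR,CKL}, and \cite{GW,CL} treat coefficients that are not sparse. These works do not settle the behaviour of the greedy algorithm of \cite{LB}. We give a counterexample to the theorem stated for it in \cite{LB}, and we find its threshold.

Three ingredients are borrowed. The shape of the noiseless statistic between two changes was analysed by Venkatraman \cite{Ven}. Describing the Lasso only through the accuracy of its residual sum of squares follows \cite{RWWWY,LWR}. That a misspecified split point converges slowly is known for smooth regression functions \cite{BY,BM}. The new ingredients are a comparison of the curvature of the gain with its variance (Lemma \ref{lem:chord}), and the signals for which this comparison is tight (Lemma \ref{lem:first}).

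\section{Change point model and estimation}

We observe
\[
Y_i=X_i^T\beta_i+\epsilon_i,\qquad i=1,\dots,n,
\]
with $X_i,\beta_i\in\R^p$ and $n\ge2$. The \emph{signal} $(\beta_i)$ is constant between change points $0=\tau_0<\tau_1<\dots<\tau_k<\tau_{k+1}=n$. Intervals $(u,v]$ are sets of integers. Write
\[
\ell_i(\theta)=(Y_i-X_i^T\theta)^2,\qquad L_I(\theta)=\sum_{i\in I}\ell_i(\theta),\qquad
\bar\beta_I=\frac1{|I|}\sum_{i\in I}\beta_i .
\]
Each interval $I$ is given a cost $\cost(I)$. Our main example is the cost of \cite{LB},
\begin{equation}\label{eq:lasso}
\cost(I)=L_I(\hat\beta_I),\qquad
\hat\beta_I\in\underset{\theta}{\arg\min}\;\bigl\{L_I(\theta)+\lambda\sqrt{|I|}\,\|\theta\|_1\bigr\}.
\end{equation}
The exact estimator minimizes the total cost of a partition plus $\gamma$ times its number of segments. Greedy methods use the \emph{gain}
\[
\hG(u,t,v)=\cost((u,v])-\cost((u,t])-\cost((t,v]),\qquad u<t<v .
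\]
The \emph{mean model} is the case $p=1$, $X_i=1$, $\lambda=0$. There $\hG$ is the squared CUSUM statistic.

Each algorithm specifies which triples are \emph{admissible} in a segment. It starts from the single segment $(0,n]$. At each step it takes the triple of largest gain among those admissible in the current segments, declares its middle point a change point, and splits there. Ties are broken arbitrarily. We call the resulting nested sequence of partitions the \emph{path}.

The \emph{threshold rule} stops when the largest gain is at most $\gamma$. It gives the same output as the usual recursive description. Information criteria, cross-validation of the number of steps and knowledge of $k$ also select a partition from the path.

\subsection{Binary segmentation}

Fix an integer $m\ge1$. For BS$(m)$, the admissible triples in the segment $(u,v]$ are $(u,t,v)$ with $u+m\le t\le v-m$. Classical BS is BS$(1)$. The algorithm of \cite{LB} is BS$(m)$ with the cost \eqref{eq:lasso} and the threshold rule, where $m=\delta n$ in their notation.

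\subsection{Wild binary segmentation}

Fix a family $\F$ of intervals. For WBS, the admissible triples in $(u,v]$ are $(u',t,v')$ with $u\le u'<t<v'\le v$ and $(u',v']\in\F$. One may also allow $(u',v']=(u,v]$; our theorems hold either way. We set $m=1$ for WBS.

The family is \emph{isolating} if for each $1\le j\le k$ it contains an interval $(u',v']$ such that $\tau_j-u'$ and $v'-\tau_j$ both lie in $[\Delta/32,\Delta/2]$. It is \emph{covering} if one of its intervals contains $(n/4,3n/4]$. For large $\Delta$, the family of all intervals and the seeded intervals of \cite{KBLM} have both properties. So does, with high probability, a sample of $CR^2\log n$ uniformly random intervals as in \cite{Fry}. A random family is taken independent of the data, and we condition on it.

\section{Theoretical properties}

The noise variance is normalized to one. A constant $K\ge2$ is fixed throughout, and $c,C,C_1,\dots$ denote positive constants that depend only on $K$. We write $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm.

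\subsection*{Assumption 1 (design and noise)}
The pairs $(X_i,\epsilon_i)$ are i.i.d., and $\epsilon_i$ is independent of $X_i$ with $\E\epsilon_i=0$, $\E\epsilon_i^2=1$ and $\|\epsilon_i\|_{\psi_2}\le K$. The eigenvalues of $\Sigma=\E X_iX_i^T$ lie in $[1/K,K]$. With $\|\theta\|^2=\theta^T\Sigma\theta$, we have $\|X_i^T\theta\|_{\psi_2}\le K\|\theta\|$ for all $\theta$.

\subsection*{Assumption 2 (signal)}
All $\beta_i$ are supported in one set of size $s\ge1$, and $\|\beta_i\|\le K$. All segments have length at least $\Delta$. The jumps $\kappa_j=\|\beta_{\tau_j+1}-\beta_{\tau_j}\|$ satisfy $\kappa_j\ge\kappa$.

\subsection*{Assumption 3 (accuracy of the cost)}
There is a number $W\ge\log n$ such that, for every signal satisfying Assumption 2, with probability at least $1-1/n$,
\[
|\cost(I)-L_I(\bar\beta_I)|\le W\qquad\text{for all intervals }I .
\]

\medskip
By Lemma \ref{lem:lasso}, Assumption 3 holds with $W=Cs\log(np)$ for the Lasso with $\lambda=C\sqrt{\log(np)}$. It holds with $W=C\log n$ in the mean model.

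We call an output $\hat\tau_1<\dots<\hat\tau_{\hat k}$ \emph{correct} if $\hat k=k$ and $|\hat\tau_j-\tau_j|\le\Delta/4$ for all $j$. Recall that $R=n/\Delta$. We put
\[
\varrho=R\quad\text{for BS}(m),\qquad \varrho=1\quad\text{for WBS}.
\]

\subsection{When greedy splitting succeeds}

\begin{theorem}\label{thm:upper}
Suppose Assumptions 1--3 hold. Consider BS$(m)$ with $m\le\Delta/8$, or WBS with an isolating family. There are constants $C_1,C_2$ with the following property. Let
\[
Q=C_1\varrho R^2(R\log n+W),\qquad E=Q\min\Bigl\{1,\frac{Q}{\kappa^2m}\Bigr\},
\]
and suppose that
\begin{equation}\label{eq:cond}
Q\le\frac{\kappa^2\Delta}{32},\qquad C_2(W+E)\le\gamma\le\frac{\kappa^2\Delta}{200\varrho}.
\end{equation}
Then, with probability at least $1-2/n$, the threshold rule gives
\[
\hat k=k\qquad\text{and}\qquad \kappa_j^2\,|\hat\tau_j-\tau_j|\le Q\quad(j=1,\dots,k).
\]
\end{theorem}

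\begin{corollary}\label{cor:upper}
Let $\alpha=5$ for BS$(1)$, $\alpha=9/2$ for BS$(\lfloor\Delta/8\rfloor)$, and $\alpha=3$ for WBS with an isolating family. Under Assumptions 1--3, if $k\ge1$ and
\begin{equation}\label{eq:suff}
\kappa^2\Delta\ge CR^{\alpha-1}(R\log n+W),
\end{equation}
then some $\gamma$ satisfies \eqref{eq:cond}, and the output is correct with probability at least $1-2/n$.
\end{corollary}

\begin{remark}
If WBS only searches intervals of length at most $N$, where $N\ge\Delta$, the same proof applies with $R=N/\Delta$. For $N\asymp\Delta$ the condition becomes $\kappa^2\Delta\ge CW$, in agreement with \cite{WYR} for the mean model.
\end{remark}

\subsection{When greedy splitting fails}

In the next two statements $n\to\infty$. Everything except $K$ may depend on $n$, and the law of $(X_i,\epsilon_i)$ is any law satisfying Assumption 1.

\begin{theorem}\label{thm:lower}
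Suppose Assumptions 1 and 3 hold and $\kappa\le K/2$. Let $\alpha=5$ for BS$(1)$, $\alpha=9/2$ for BS$(m)$ with any choice of $m$, and $\alpha=3$ for WBS with a covering family. Put $R_*=(\kappa^2n)^{1/(\alpha+1)}$. Suppose that $W=o(R_*)$ and
\[
\kappa^2\Delta/R^\alpha\to0 .
\]
Then there are signals satisfying Assumption 2, with one nonzero coordinate and at most nine change points, for which
\[
\P(\text{some partition on the path is correct})\to0 .
\]
\end{theorem}

Thus no stopping rule succeeds, even one that knows the signal. The localization rates of Theorem \ref{thm:upper} are also attained.

\begin{corollary}\label{cor:loc}
Suppose Assumptions 1 and 3 hold, $\kappa\le K/2$, $W=o(R)$ and $\varrho R^3\le\kappa^2\Delta$. Consider BS$(m)$ with $m\le\Delta/8$, or WBS with a covering family. For any $d=o(\varrho R^3/\kappa^2)$ there are signals satisfying Assumption 2 for which, with probability tending to one, the first declared point is farther than $d$ from every change point.
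\end{corollary}

\noindent\emph{Asymptotic interpretation.}
We have $\kappa^2\Delta/R^\alpha=(R_*/R)^{\alpha+1}$. Suppose $W=o(R_*)$. Then each algorithm can be tuned to be uniformly consistent if
\[
n/\Delta\le cR_*(\log n)^{-1/(\alpha+1)},
\]
and it is inconsistent under every stopping rule if $n/\Delta\gg R_*$. For BS the critical spacing is thus determined up to a factor $(\log n)^{1/6}$. Table \ref{tab} lists the case $\kappa\asymp1$.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c|c}
algorithm & critical $\kappa^2\Delta$ & critical $\Delta$ & $\kappa^2|\hat\tau_j-\tau_j|$ & range of $s\log(np)$\\
\hline
BS$(1)$ & $R^5$ & $n^{5/6}$ & $R^4$ & $o(n^{1/6})$\\
BS$(m)$, best $m$ & $R^{9/2}$ & $n^{9/11}$ & $R^4$ & $o(n^{2/11})$\\
WBS & $R^3$ & $n^{3/4}$ & $R^3$ & $o(n^{1/4})$
\end{tabular}
\medskip
\caption{Thresholds for $\kappa\asymp1$, up to logarithmic factors. The last column is the range in which they are sharp for the Lasso. The localization rates are sharp when $W=o(R)$.}\label{tab}
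\end{table}

In the Gaussian mean model, Theorem \ref{thm:lower} contradicts \cite[Theorem 3.1]{Fry} for $\Delta=n^\theta$ with $3/4<\theta<5/6$. It contradicts \cite[Theorem 3.2]{Fry} for $0<\theta<3/4$. The theorem on BS in \cite{LB} has a stronger identifiability assumption and a different tuning, so it needs its own example.

\begin{proposition}\label{prop:LB}
Let $p=1$, let $X_i$ be uniform on $\{-1,1\}$ and let $\epsilon_i$ be standard normal. Let $\beta_i$ take the values $1,0,-1$, with change points $\lfloor n/2\rfloor$ and $\lfloor n/2\rfloor+\lfloor n^{3/5}\rfloor$. For large $n$ there are tuning parameters satisfying all hypotheses of \cite[Theorem 3.2]{LB} with $t=2$. That theorem asserts its conclusions with probability at least $1/2$, but their probability tends to zero.
\end{proposition}

\section{Conclusions}

Greedy splitting has a polynomial statistical cost. With jumps of constant size, BS can be relied on only for spacings above $n^{5/6}$. Imposing a minimal segment length lowers this to $n^{9/11}$, and searching over many intervals lowers it to $n^{3/4}$. The exact estimator needs only a spacing of order $s\log(np)$, up to logarithmic factors. The loss comes from misplaced splits in long intervals that contain several changes. To avoid it one must shorten the intervals, prefer narrow ones, or revise earlier splits.

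Two gaps remain. Our conditions differ by a factor $\log n$. Also, when $s\log(np)$ exceeds $R_*$, condition \eqref{eq:suff} remains sufficient but we have no matching lower bound.

\appendix

\section{The Lasso on an interval}

The following lemma is standard in kind \cite{RWWWY,LWR}; we include a proof. We use Bernstein's inequality \cite[Theorem 2.8.1]{Ver}, and the following form of the restricted eigenvalue bound of \cite{RZ}. Under Assumption 1, if $|I|\ge Cs\log(ep)$ and $|S|=s$, then with probability at least $1-2e^{-c|I|}$,
\begin{equation}\label{eq:RE}
\|X_Iz\|_2^2\ge c|I|\,\|z_S\|_2^2\qquad\text{whenever }\|z_{S^c}\|_1\le3\|z_S\|_1 .
\end{equation}
Here $X_I$ is the matrix with rows $X_i^T$, $i\in I$.

\begin{lemma}\label{lem:lasso}
Under Assumption 1, if $\lambda\ge C\sqrt{\log(np)}$, the cost \eqref{eq:lasso} satisfies Assumption 3 with $W=C\lambda^2s$. In the mean model Assumption 3 holds with $W=C\log n$.
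\end{lemma}

\begin{proof}
Let $C_0$ be a large constant. All bounds below hold simultaneously, with probability at least $1-1/n$, by a union bound over intervals and coordinates.

Suppose $|I|\le C_0s\log(np)$. We have $0\le\cost(I)\le L_I(0)$. By Bernstein's inequality, $L_I(0)$ and $L_I(\bar\beta_I)$ are at most $C(|I|+\log n)$. This proves the bound for such $I$.

For longer intervals, \eqref{eq:RE} holds for the support $S$ of the signal. Put $\xi=Y_I-X_I\bar\beta_I$ and $\lambda_I=\lambda\sqrt{|I|}$. The vector $X_I^T\xi$ has mean $\Sigma\sum_{i\in I}(\beta_i-\bar\beta_I)=0$. Each of its coordinates is a sum of independent variables with bounded sub-exponential norms. Hence $\|X_I^T\xi\|_\infty\le\lambda_I/4$. For $z=\hat\beta_I-\bar\beta_I$, the definition of the Lasso gives
\[
\|X_Iz\|_2^2+\tfrac12\lambda_I\|z\|_1\le2\lambda_I\|z_S\|_1 .
\]
So \eqref{eq:RE} applies to $z$, and the right side is at most $C\lambda\sqrt s\,\|X_Iz\|_2$. Therefore $\|X_Iz\|_2^2+\lambda_I\|z\|_1\le C\lambda^2s$. Now use $\cost(I)-L_I(\bar\beta_I)=\|X_Iz\|_2^2-2\xi^TX_Iz$.

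In the mean model $L_I(\bar\beta_I)-\cost(I)=(\sum_{i\in I}\epsilon_i)^2/|I|$, and the sub-Gaussian tail bound applies.
\end{proof}

\section{Proofs}

\subsection{The gain and its fluctuations}

Fix $u<v$ and put $N=v-u$. We omit $u,v$ from the notation when they are clear. For $u<t<v$, let $\theta^t_i=\bar\beta_{(u,t]}$ for $i\in(u,t]$ and $\theta_i^t=\bar\beta_{(t,v]}$ for $i\in(t,v]$. The noiseless gain is
\begin{align}
G(u,t,v)&=\sum_{u<i\le v}\bigl(\|\beta_i-\bar\beta_{(u,v]}\|^2-\|\beta_i-\theta^t_i\|^2\bigr)
=\frac{(t-u)(v-t)}N\,\|\bar\beta_{(u,t]}-\bar\beta_{(t,v]}\|^2\notag\\
&=\frac{\|\sum_{u<i\le t}\beta_i\|^2}{t-u}+\frac{\|\sum_{t<i\le v}\beta_i\|^2}{v-t}-\frac{\|\sum_{u<i\le v}\beta_i\|^2}{N}.\label{eq:G}
\end{align}
It also equals $\sum_i\|\theta_i^t-\bar\beta_{(u,v]}\|^2$. As a function of the signal, $\sqrt G$ is a seminorm. It is unchanged by adding a constant vector, and $G\le\sum_i\|\beta_i\|^2$. Put
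\[
D(t,t')^2=\sum_{u<i\le v}\|\theta^t_i-\theta_i^{t'}\|^2 .
\]

\begin{lemma}\label{lem:bern}
Let $\theta_i,\theta_i'$, $i\in I$, be deterministic vectors of norm at most $K$, and let $D^2=\sum_{i\in I}\|\theta_i-\theta_i'\|^2$. With probability at least $1-2n^{-7}$, the sum $\sum_{i\in I}\{\ell_i(\theta_i)-\ell_i(\theta'_i)\}$ differs from its mean $\sum_{i\in I}\{\|\beta_i-\theta_i\|^2-\|\beta_i-\theta_i'\|^2\}$ by at most $C(D\sqrt{\log n}+\log n)$.
\end{lemma}

\begin{proof}
The $i$th term equals $X_i^T(\theta_i'-\theta_i)\cdot\{2\epsilon_i+X_i^T(2\beta_i-\theta_i-\theta_i')\}$. Its sub-exponential norm is at most $C\|\theta_i-\theta_i'\|\le2KC$. Apply Bernstein's inequality.
\end{proof}

Combine this lemma with Assumption 3 and a union bound. We obtain an event $\T$ of probability at least $1-2/n$ on which, for all $u<t,t'<v$,
\begin{align}
|\hG(t)-G(t)|&\le C\bigl(\sqrt{G(t)\log n}+W\bigr)\le G(t)/10+C'W,\label{eq:level}\\
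|\hG(t')-\hG(t)-G(t')+G(t)|&\le C\bigl(D(t,t')\sqrt{\log n}+W\bigr).\label{eq:incr}
\end{align}

Suppose now that $\beta_i=\beta$ for $t_0<i\le t_1$, where $u\le t_0<t_1\le v$. Put
\[
A=\sum_{u<i\le t_0}(\beta_i-\beta),\quad B=\sum_{t_1<i\le v}(\beta_i-\beta),\quad
\varphi(t)=\frac{\|A\|^2}{t-u},\quad\psi(t)=\frac{\|B\|^2}{v-t}.
\]
For $t\in[t_0,t_1]\cap(u,v)$ the two means are $\beta+A/(t-u)$ and $\beta+B/(v-t)$, and
\begin{equation}\label{eq:shape}
G(t)=\varphi(t)+\psi(t)-\|A+B\|^2/N .
\end{equation}
If $t_0=u$ and $t_1<v$, then $G(t)=\|B\|^2(t-u)/\{N(v-t)\}$. In that case
\begin{equation}\label{eq:edge}
G(t)\le\frac{t-u}{t_1-u}\,G(t_1)\qquad(u<t\le t_1).
\end{equation}

\begin{lemma}\label{lem:chord}
Work on $\T$, in the situation just described, and let $b\in[t_0,t_1]\cap(u,v)$.
\begin{enumerate}
\item If $u<t_0$, $t_1<v$ and $\hG(b)\ge\max\{\hG(t_0),\hG(t_1)\}$, then with $l=t_1-t_0$,
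\[
G(b)\min\{b-t_0,t_1-b\}\le C\Bigl(\frac{N^3\log n}{l^2}+\frac{N^2W}{l}\Bigr).
\]
\item If $t_0=u$, $t_1<v$ and $\hG(b)\ge\hG(t_1)$, then $G(b)(t_1-b)\le CNW$. The mirror statement holds when $u<t_0$ and $t_1=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t<t'$ lie in $[t_0,t_1]\cap(u,v)$. Summing over $(u,t]$, $(t,t']$ and $(t',v]$ gives
\[
D(t,t')^2=\frac{\|A\|^2(t'-t)^2}{(t-u)(t'-u)^2}
+(t'-t)\Bigl\|\frac A{t'-u}-\frac B{v-t}\Bigr\|^2
+\frac{\|B\|^2(t'-t)^2}{(v-t')(v-t)^2}.
\]
Bound the middle term using $\|x-y\|^2\le2\|x\|^2+2\|y\|^2$ and collect terms. This yields
\begin{equation}\label{eq:D}
D(t,t')^2\le2\{\varphi(t)-\varphi(t')\}+2\{\psi(t')-\psi(t)\}.
\end{equation}

(1) We may assume $t_0<b<t_1$. Let $q=(t_1-b)/l$, and let
\[
\Gamma=qG(t_0)+(1-q)G(t_1)-G(b)
\]
be the gap between the chord and the graph. By \eqref{eq:shape}, $\Gamma=\Gamma_\varphi+\Gamma_\psi$, where
\[
\Gamma_\varphi=\frac{(b-t_0)(t_1-b)\,\varphi(b)}{(t_0-u)(t_1-u)},\qquad
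\Gamma_\psi=\frac{(b-t_0)(t_1-b)\,\psi(b)}{(v-t_0)(v-t_1)} .
\]
The same quantity controls the variance. Indeed,
\begin{align*}
&q^2\{\varphi(t_0)-\varphi(b)\}+(1-q)^2\{\varphi(b)-\varphi(t_1)\}\\
&\qquad=\frac{(b-t_0)(t_1-b)\varphi(b)}{l^2}\Bigl(\frac{t_1-b}{t_0-u}+\frac{b-t_0}{t_1-u}\Bigr)
\le\frac{t_1-u}{l}\,\Gamma_\varphi\le\frac Nl\,\Gamma_\varphi ,
\end{align*}
and likewise for $\psi$. So \eqref{eq:D} gives $\{qD(t_0,b)+(1-q)D(b,t_1)\}^2\le4N\Gamma/l$. By \eqref{eq:incr},
\[
0\ge q\hG(t_0)+(1-q)\hG(t_1)-\hG(b)\ge\Gamma-C\Bigl(\sqrt{N\Gamma\log n/l}+W\Bigr).
\]
Hence $\Gamma\le C(N\log n/l+W)$. On the other hand $\varphi(b)+\psi(b)\ge G(b)$, so
\[
\Gamma\ge\frac{(b-t_0)(t_1-b)}{N^2}\,G(b)\ge\frac{l\min\{b-t_0,t_1-b\}}{2N^2}\,G(b).
\]

(2) Here $\varphi=0$. Put $\Gamma'=G(t_1)-G(b)$. By \eqref{eq:D}, $D(b,t_1)^2\le2\Gamma'$. So \eqref{eq:incr} and $W\ge\log n$ give $\Gamma'\le CW$. By \eqref{eq:edge}, $\Gamma'\ge G(b)(t_1-b)/N$.
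\end{proof}

\subsection{Proofs of Theorem \ref{thm:upper} and Corollary \ref{cor:upper}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We work on $\T$. Put $h_j=Q/\kappa_j^2$ for $1\le j\le k$ and $h_0=h_{k+1}=0$. By \eqref{eq:cond}, $h_j\le\Delta/32$.

Call a segment $(u,v]$ \emph{good} if $|u-\tau_j|\le h_j$ and $|v-\tau_l|\le h_l$ for some $j<l$. Call $\tau_{j+1},\dots,\tau_{l-1}$ its \emph{active} change points. They are at distance at least $31\Delta/32$ from $u$ and $v$. We prove two claims.
\begin{itemize}
\item A good segment with no active change point is not split.
\item Any other good segment is split within $h_q$ of an active $\tau_q$.
\end{itemize}
In the second case both pieces are good. Since $(0,n]$ is good, the theorem follows by induction.

\emph{Step 1: the ends of the segment.}
Define $\beta^\circ$ on $(u,v]$ by replacing $\beta_i$ with $\beta_{\tau_j+1}$ for $i\le\tau_j$, and with $\beta_{\tau_l}$ for $i>\tau_l$. It jumps only at active change points. Let $G^\circ$ be its noiseless gain, and let $\pi=\beta-\beta^\circ$.

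For $q\in\{j,l\}\cap[1,k]$ and $|I|\ge m$,
\[
\kappa_q^2\min\{h_q,|I|\}^2/|I|\le\kappa_q^2h_q\min\{1,h_q/m\}\le E .
\]
Hence $\|\sum_{i\in I}\pi_i\|^2/|I|\le4E$ for every $I\subset(u,v]$ with $|I|\ge m$. By \eqref{eq:G}, the gain of $\pi$ at any admissible triple is at most $8E$. The seminorm property and \eqref{eq:level} now give
\begin{equation}\label{eq:clean}
\tfrac45G^\circ-C(W+E)\le\hG\le\tfrac54G^\circ+C(W+E)
\end{equation}
at all admissible triples. If there is no active change point, then $G^\circ=0$. So $\hG\le\gamma$ for $C_2$ large, which proves the first claim.

\emph{Step 2: active changes are visible.}
Let $\tau_q$ be active. We show that some admissible triple has $G\ge\kappa_q^2\Delta/(64\varrho)$. For WBS, split an isolating interval at $\tau_q$.

For BS$(m)$, let $S_t=\sum_{u<i\le t}(\beta_i-\bar\beta_{(u,v]})$. Then
\[
G(u,t,v)=\frac{N\|S_t\|^2}{(t-u)(v-t)}\ge\frac{4\|S_t\|^2}n .
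\]
With $g=\lfloor\Delta/2\rfloor\ge\Delta/3$ we have $\|S_{\tau_q+g}-2S_{\tau_q}+S_{\tau_q-g}\|=g\kappa_q$. So one of these three admissible points has $\|S_t\|\ge g\kappa_q/4$, and there $G\ge\kappa_q^2\Delta/(36R)$.

Let $\kappa_*$ be the largest active jump, and let $(u',b,v')$ be the admissible triple of largest gain. By \eqref{eq:level} and \eqref{eq:cond}, for $C_2$ large,
\begin{equation}\label{eq:big}
\hG(u',b,v')\ge\frac{\kappa_*^2\Delta}{100\varrho}>\gamma,\qquad
G(u',b,v')\ge\frac{\kappa_*^2\Delta}{200\varrho}.
\end{equation}
So the segment is split at $b$. By \eqref{eq:clean}, $G^\circ(u',b,v')\ge C_2(W+E)/2$.

\emph{Step 3: the split is not near an end.}
Suppose $b<u+\Delta/4$. Since $G^\circ(u',b,v')>0$, we have $u'<b<\tau_{j+1}<v'$. The triple $(u',\tau_{j+1},v')$ is admissible. Apply \eqref{eq:edge} to $\beta^\circ$, and use $u\le u'$:
\[
G^\circ(u',b,v')\le\frac{b-u}{\tau_{j+1}-u}\,G^\circ(u',\tau_{j+1},v')\le\tfrac13G^\circ(u',\tau_{j+1},v').
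\]
For $C_2$ large, \eqref{eq:clean} then gives $\hG(u',\tau_{j+1},v')>\hG(u',b,v')$, a contradiction. By symmetry,
\begin{equation}\label{eq:inside}
u+\Delta/4\le b\le v-\Delta/4 .
\end{equation}

\emph{Step 4: localization.}
If $b$ is a change point, it is active by \eqref{eq:inside} and we are done. Otherwise $\tau_q<b<\tau_{q+1}$ for some $j\le q<l$.

For BS$(m)$, put $t_0=\max\{\tau_q,u+m\}$ and $t_1=\min\{\tau_{q+1},v-m\}$. Both points are admissible, and $t_1-t_0\ge\Delta/2$. So Lemma \ref{lem:chord}(1) applies.

For WBS, put $t_0=\max\{\tau_q,u'\}$ and $t_1=\min\{\tau_{q+1},v'\}$. We cannot have both $t_0=u'$ and $t_1=v'$, because $G(u',b,v')>0$. If one of these equalities holds, Lemma \ref{lem:chord}(2) applies. If neither holds, Lemma \ref{lem:chord}(1) applies with $t_1-t_0\ge\Delta$.

In all cases we obtain $t\in\{t_0,t_1\}$, with $u'<t<v'$, such that
\[
|b-t|\le\frac{C\Delta R^2(R\log n+W)}{G(u',b,v')}\le\frac Q{\kappa_*^2}\le\frac\Delta{32}.
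\]
The middle inequality uses \eqref{eq:big} and fixes $C_1$. The point $t$ is either an active change point or within $\Delta/8$ of $u$ or $v$. The latter is excluded by \eqref{eq:inside}. As $\kappa_*$ is the largest active jump, this proves the second claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:upper}]
Since $\kappa\le2K$, condition \eqref{eq:suff} implies $\Delta\ge8$. For BS$(1)$ and WBS use $W+E\le CQ$. Then \eqref{eq:cond} can be met if $\kappa^2\Delta\ge C\varrho Q$, which is \eqref{eq:suff}. For $m=\lfloor\Delta/8\rfloor$ use $E\le16Q^2/(\kappa^2\Delta)$. Then \eqref{eq:cond} can be met if $\kappa^2\Delta\ge C\sqrt R\,Q$, which is again \eqref{eq:suff}.
\end{proof}

\subsection{The first split on a staircase}

Let $e$ be the first coordinate vector, scaled so that $\|e\|=1$. Fix an integer $w$ and numbers $a>0$, $\kappa\ge0$ with $a+\kappa\le K$. Put
\[
r=n/w,\qquad\tau^-=\lfloor n/2\rfloor,\qquad\tau^+=\tau^-+w .
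\]
The \emph{staircase} equals $a$ on $(0,\tau^-]$, $0$ on $(\tau^-,\tau^+]$ and $-a$ on $(\tau^+,n]$. A \emph{wiggle at $t$} equals $-\kappa$ on $(t-6w,t]$, $+\kappa$ on $(t,t+6w]$, and zero elsewhere.

Let $f$ be the staircase plus wiggles at $\tau^--6w$ and $\tau^++6w$. For BS$(m)$ only, add a third wiggle at $\lfloor n/4\rfloor$. The signal is $\beta_i=f_ie$. For $\kappa>0$ and large $r$ it has at most nine change points. All its segments have length at least $w$, and all its jumps are at least $\kappa$.

\begin{lemma}\label{lem:first}
Let $n\to\infty$. Suppose Assumption 1 holds, and the bound of Assumption 3 holds for this signal. Let $J\le w$ be an integer, and suppose that
\begin{equation}\label{eq:hyp}
W=o(a\sqrt J),\qquad a\sqrt J=o(r),\qquad\kappa w=o(an).
\end{equation}
For BS$(m)$ suppose $m\le n/32$. For WBS suppose that the family is covering and $\kappa^2w=o(a^2n)$. Then, for any $d=o(J)$, the first declared point $b$ satisfies
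\[
\P(\tau^-+d<b<\tau^+-d)\to1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, $J\to\infty$, $\log n=o(r)$ and $W=o(a^2n)$. We work on $\T$ and take $n$ large. Let $(u,b,v)$ be the first selected triple.

\emph{Step 1: rough location.}
Let $f^1$ equal $a$ on $(0,\tau^-]$ and $-a$ on $(\tau^-,n]$, and let $G^1\le a^2n$ be its noiseless gain. We claim that the gain of $f-f^1$ is $o(a^2n)$, uniformly over admissible triples.

For WBS this holds because $\sum_i(f_i-f_i^1)^2\le C(\kappa^2+a^2)w$. For BS$(m)$ the interval is $(0,n]$. The difference $f-f^1$ is supported in $(n/5,4n/5]$ and has $\ell_1$-norm at most $C(\kappa+a)w$. So \eqref{eq:G} bounds its gain by $C(\kappa+a)^2w^2/n$, which proves the claim.

By \eqref{eq:level} it follows that, uniformly,
\begin{equation}\label{eq:rough}
\hG=G^1+o(a^2n).
\end{equation}
An interval containing $(n/4,3n/4]$, split at $\tau^-$, has $G^1\ge a^2n/3$. Hence $G^1(u,b,v)\ge a^2n/4$, and in particular $u<\tau^-<v$. By \eqref{eq:edge} and its mirror image,
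\[
G^1(u,b,v)\le G^1(u,\tau^-,v)\le4a^2\min\{\tau^--u,\,v-\tau^-\}.
\]
Therefore
\begin{equation}\label{eq:long}
\tau^--u\ge n/16,\qquad v-\tau^-\ge n/16 .
\end{equation}
So all points of $[\tau^-,\tau^+]$ are admissible split points of $(u,v]$. Comparing $b$ with $\tau^-$ in \eqref{eq:rough} and \eqref{eq:edge} shows that $|b-\tau^-|\le\eta_nn$, for a deterministic sequence $\eta_n\to0$. We take $\eta_n\ge1/r$.

The remaining estimates are uniform over $(u,v]$ satisfying \eqref{eq:long}, with $(u,v]=(0,n]$ for BS$(m)$, and over $|t-\tau^-|\le\eta_nn$. Let $\mu(t)$ and $\nu(t)$ be the means of $f$ on $(u,t]$ and $(t,v]$. Since $\kappa w=o(an)$,
\[
\mu(t)=a(1+o(1)),\qquad\nu(t)=-a(1+o(1)).
\]

\emph{Step 2: outside the middle step.}
Let $t<\tau^-$, and put $g=\tau^--t$ and $M=\sum_{t<i\le\tau^-}f_i$. The wiggle contributes a nonnegative amount to $M$, so $ag\le M\le Can$. Using the levels $\mu=\mu(t)$ and $\nu=\nu(t)$ for the split at $\tau^-$ shows that
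\[
G(\tau^-)-G(t)\ge\sum_{t<i\le\tau^-}\{(f_i-\nu)^2-(f_i-\mu)^2\}
=(\mu-\nu)\{2M-g(\mu+\nu)\}\ge aM .
\]
Moving the split from $t$ to $\tau^-$ changes each mean by at most $CM/n$. Hence
\[
D(t,\tau^-)^2\le C(M^2/n+a^2g)\le CaM .
\]
By \eqref{eq:incr},
\begin{equation}\label{eq:out}
\hG(t)-\hG(\tau^-)\le-aM+C\bigl(\sqrt{aM\log n}+W\bigr)\le C'W=o(a\sqrt J).
\end{equation}

\emph{Step 3: on the middle step.}
For $t\in[\tau^-,\tau^+]$ each wiggle lies on one side of $t$ inside $(u,v]$, and it sums to zero. So
\[
\mu(t)=a\,\frac{\tau^--u}{t-u}=a+O(a/r),\qquad\nu(t)=-a\,\frac{v-\tau^+}{v-t}=-a+O(a/r).
\]
By \eqref{eq:shape}, the derivative of $G$ in $t$ is $\nu(t)^2-\mu(t)^2=O(a^2/r)$. Thus, for $\tau^-\le t\le\tau^-+J$,
\begin{equation}\label{eq:drift}
|G(t)-G(\tau^-)|\le Ca^2J/r=o(a\sqrt J).
\end{equation}

Let $H=(\tau^-,t]$. Put $\vartheta_i=-ae$ for $i\in H$ and $\vartheta_i=\theta^t_i$ otherwise. Up to an error of at most $4W$, the difference $\hG(t)-\hG(\tau^-)$ equals
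\[
\sum_{i\in H}\{\ell_i(-ae)-\ell_i(ae)\}
+\sum_{u<i\le v}\{\ell_i(\theta_i^{\tau^-})-\ell_i(\vartheta_i)\}
+\sum_{i\in H}\{\ell_i(ae)-\ell_i(\theta_i^t)\}.
\]
The first sum is $4a\sum_{i\in H}Z_i$, where $Z_i=(X_i^Te)\epsilon_i$, and it has mean zero. So the other two sums together have mean $G(t)-G(\tau^-)$. In these two sums the arguments differ by $O(a/r)$ on $H$ and by $O(aJ/n)$ off $H$. Lemma \ref{lem:bern} therefore applies to each with
\[
D^2\le C(a^2J/r^2+a^2J^2/n)\le Ca^2J/r .
\]
Take a union bound over $(u,t,v)$, and use \eqref{eq:drift} and $\log n=o(r)$. With probability tending to one, uniformly,
\begin{equation}\label{eq:walk}
\hG(t)-\hG(\tau^-)=4a\sum_{\tau^-<i\le t}Z_i+o(a\sqrt J)\qquad(\tau^-\le t\le\tau^-+J).
\end{equation}

\emph{Step 4: conclusion.}
The $Z_i$ are i.i.d.\ with mean zero, variance one and sub-exponential norm bounded uniformly in $n$. The walk in \eqref{eq:walk} does not depend on $(u,v)$. By Kolmogorov's inequality, its maximum over the first $d$ steps is $o_P(\sqrt J)$. By Donsker's theorem, its maximum over the first $J$ steps, divided by $\sqrt J$, converges in law to the absolute value of a standard normal variable. This limit is almost surely positive.

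Together with \eqref{eq:out}, this shows that $b>\tau^-+d$ with probability tending to one. Steps 2--4, read from right to left and with $f$ replaced by $-f$, show that $b<\tau^+-d$ with probability tending to one.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:lower}, Corollary \ref{cor:loc} and Proposition \ref{prop:LB}}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We have $R/R_*\to\infty$ and $\log n\le W=o(R_*)$. Choose an integer $w$ such that $r=n/w$ satisfies $r/R_*\to\infty$ very slowly. Specifically, put
\[
\zeta=(r/R_*)^{\alpha+1}=\frac{r^\alpha}{\kappa^2w},\qquad\omega=\zeta^{1/10},
\]
and require
\[
\zeta\to\infty,\qquad\Delta=o(w),\qquad\zeta W=o(r),\qquad\zeta=o(\sqrt r).
\]
We use the signal of Lemma \ref{lem:first}. In each case below $a\le\kappa$ for large $n$, so the signal satisfies Assumption 2.

\emph{WBS.}
Take $a=\omega\kappa/\sqrt r$, $J=w$ and $d=\Delta$. Then $\kappa^2w/(a^2n)=\omega^{-2}$ and $\kappa w/(an)=1/(\omega\sqrt r)$. Also $a\sqrt J=r\zeta^{-2/5}$. So Lemma \ref{lem:first} applies. With probability tending to one, the first declared point is farther than $\Delta$ from every change point. Then no partition on the path is correct.

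\emph{BS$(m)$.}
Declared points are at least $m$ apart. A correct partition has points within $w/4$ of $\tau^-$ and of $\tau^+$. So we may assume $m\le3w/2$. Take
\[
a=\frac{\omega\kappa}r,\qquad
J=\Bigl\lfloor\frac{r^4}{\omega^3\kappa^2}\Bigr\rfloor,\qquad
d=\Bigl\lfloor\frac{r^4}{\omega^4\kappa^2}\Bigr\rfloor .
\]
Then $\kappa w/(an)=1/\omega$ and $a\sqrt J\asymp r/\sqrt\omega$. Also $J/w\le\zeta r^{4-\alpha}\to0$. So Lemma \ref{lem:first} applies. Work on the intersection of $\T$ with the event $\tau^-+d<b<\tau^+-d$, and suppose that some partition on the path is correct.

Every point declared up to that partition belongs to it. In particular $b$ is within $w/4$ of $\tau^-$ or $\tau^+$. We treat the case $d<b-\tau^-\le w/4$. The other case is the mirror image, using the segment that starts at $b$.

Consider the first step at which a point is declared for one of the three change points of the wiggle at $\lfloor n/4\rfloor$. The segment being split is $(0,v]$ with $\tau^--13w\le v\le\tau^+$. Both pieces have length at least $n/5$, and $\sum_{i\le v}|f_i-a|\le C\kappa w$. By \eqref{eq:G} and \eqref{eq:level}, the gain at this step is at most
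\begin{equation}\label{eq:weak}
C(\kappa^2w/r+W).
\end{equation}

At the same step, let $(u,b]$ be the current segment that ends at $b$. We claim that it has an admissible split with
\begin{equation}\label{eq:strong}
G\ge\tfrac18\kappa^2d\min\{1,d/m\}.
\end{equation}
The point $u$ is $0$, or it is within $w/4$ of $\tau^--12w$ or of $\tau^--6w$.

In the first two cases, split at $\tau^--6w$. Both pieces have length at least $5w\ge m$. The left mean is at most $a$, and the right mean is at least $\frac{24}{25}(a+\kappa)\ge a+\kappa/2$. So $G\ge\kappa^2w/2$, which implies \eqref{eq:strong}.

In the third case, $f=a+\kappa$ on $(u,b]$ except at the two ends. It equals $a-\kappa$ on the first $d_1$ points, where $0\le d_1\le w/4$. It equals $0$ on the last $d_2=b-\tau^-$ points. Let
\[
g=\max\{m,d_1,d_2\}\le3w/2,\qquad M=\max\{2\kappa d_1,(a+\kappa)d_2\}\ge\kappa\max\{d_1,d_2\}.
\]
Split off $g$ points at the end where the maximum defining $M$ is attained. This is admissible, because $b-u\ge5w\ge3g$. The two means differ by at least $M/g-M/(2g)$. So $G\ge M^2/(8g)$, and \eqref{eq:strong} follows from $d_2>d$.

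It remains to compare the two gains. We have $\kappa^2d\asymp r^4\zeta^{-2/5}$ and $\kappa^2w=r^\alpha/\zeta$.
\begin{itemize}
\item For $\alpha=5$ and $m=1$, the bound \eqref{eq:strong} is of order $r^4\zeta^{-2/5}$, while $\kappa^2w/r=r^4/\zeta$.
\item For $\alpha=9/2$, the bound \eqref{eq:strong} is at least $c\kappa^2d^2/w\asymp r^{7/2}\zeta^{1/5}$, while $\kappa^2w/r=r^{7/2}/\zeta$.
\end{itemize}
In both cases \eqref{eq:strong} is of larger order than \eqref{eq:weak}, since $W=o(r)$. By \eqref{eq:level}, the algorithm would have chosen the split in $(u,b]$ over the one it made. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loc}]
We may assume that $\Delta$ is an integer. Apply Lemma \ref{lem:first} with
\[
w=\Delta,\qquad a=\frac{\omega\kappa}{\sqrt{\varrho R}},\qquad
J=\Bigl\lfloor\frac{\varrho R^3}{\omega^3\kappa^2}\Bigr\rfloor .
\]
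Here $\omega\to\infty$ so slowly that $a\le\kappa$, $d=o(J)$ and $W=o(R/\sqrt\omega)$. Then $J\le w$ and $a\sqrt J\asymp R/\sqrt\omega$. Also $\kappa w/(an)\le1/\omega$, and for WBS $\kappa^2w/(a^2n)=\omega^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LB}]
Let $w=\lfloor n^{3/5}\rfloor$. In the notation of \cite{LB}, their Assumptions 1--4 hold with
\[
K_X=\sigma=s_*=\phi_*=m_*=M_*=1 .
\]
So $d_*$ and $c_*$ are absolute constants, and $r(\alpha^0)=w/n$. For $t=2$ we have $\lambda_0=80\sqrt{\log n/n}$. Take their tuning parameters to be
\[
\delta=\lfloor w/2\rfloor/n,\qquad\lambda_{\rm LB}=\lambda_0/\sqrt\delta,\qquad\gamma_{\rm LB}=n^{-1/2}.
\]
Then $\lambda_0=o(\delta)$, $\lambda_1\to0$, $\lambda_{\rm LB}^2=o(\gamma_{\rm LB})$ and $\gamma_{\rm LB}=o(\delta)$. Hence their conditions (1)--(4) hold for large $n$. Their conclusions imply that the algorithm splits at least once, and that every declared point is within $n\lambda_0/d_*=O(\sqrt{n\log n})$ of a change point.

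Put $V_i=X_iY_i=\beta_i+X_i\epsilon_i$. Then $\ell_i(\theta)=(V_i-\theta)^2$, so we are in the Gaussian mean model. Their algorithm is BS$(\delta n)$ with $\lambda^2=n\lambda_{\rm LB}^2=o(n)$. By soft thresholding,
\[
\cost(I)=\min_\theta L_I(\theta)+\min\{\lambda^2/4,\,|I|\bar V_I^2\},
\]
where $\bar V_I$ is the average of $V_i$ over $I$.

Apply Lemma \ref{lem:first} to the least squares cost, with $a=1$, $\kappa=0$, $J=w$ and $W=C\log n$. Its hypotheses hold because $\sqrt w\asymp n^{3/10}$ and $r\asymp n^{2/5}$. So, with probability tending to one, the first least squares split is farther than $n^{11/20}$ from both change points.

The Lasso gain differs from the least squares gain by $o(n)$, so it also satisfies \eqref{eq:rough}. Both maximizers are therefore within $o(n)$ of $n/2$. For such splits the two averages are $\pm1+o(1)$, uniformly and with probability tending to one. The two gains then differ by a quantity that does not depend on the split, so their maximizers coincide. Hence the algorithm either makes no split or declares a point farther than $n^{11/20}$ from both change points.
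\end{proof}

\end{document}
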